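# Nonsymmetric Macdonald–Meixner polynomials and their double generating function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibukawa proved that the double generating function of the Meixner polynomials of a symmetric cone is the generating function of the Laguerre polynomials. Kawamoto and Shibukawa extended this to symmetric Jack polynomials with any positive parameter. We prove it for nonsymmetric Macdonald polynomials, for all $0<q,t<1$. For the resulting Meixner polynomials on $\mathbb N^n$ we obtain orthogonality with explicit norms, $n$ commuting difference equations and $n$ recurrences. We also prove a Hahn–Jacobi version of the correspondence.

## 1. Previous results and what is new

Shibukawa [S] defined Meixner polynomials, indexed by partitions, using the binomial coefficients of a symmetric cone. His main theorem identifies their double generating function with the Laguerre generating function. He conjectured that its consequences hold for every Jack parameter $\theta=d/2>0$. He also asked for a Hecke-algebraic interpretation and for a Hahn–Jacobi analogue.

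The strongest previous version I know is due to Kawamoto and Shibukawa [KS, §3]. They prove the generating functions, orthogonality and difference equation for all $\theta>0$. Their polynomials are symmetric and correspond to $q=1$. The following related results are also known.

- Symmetric discrete orthogonal families with parameters $(q,t)$ arise from the $q$-Racah polynomials of van Diejen and Stokman [DS]; see also [R]. Determinantal $q$-Meixner polynomials appear in [CO].
- Baker and Forrester studied nonsymmetric Laguerre polynomials at $q=1$ [BF1]. They also constructed nonsymmetric Al-Salam–Carlitz polynomials [BF2], which have one parameter fewer than our Meixner family.
- Lascoux, Rains and Warnaar [LRW] proved nonsymmetric $q$-binomial and $q$-Gauss sums.
- Olshanski [O1] relates the determinantal ($\theta=1$) Hahn and Jacobi polynomials.

Theorems 1 and 2 extend the generating function identity of [S, KS] and its consequences in two directions at once: from Jack to Macdonald parameters, and from partitions to compositions. To my knowledge the nonsymmetric Meixner results are new even at $q=1$. Theorem 3 gives the Hahn–Jacobi correspondence in the same generality. Section 7 recovers the symmetric and Jack cases. I claim no novelty for orthogonality of symmetric families, or for the total mass in Theorem 2, which is a sum of $q$-Gauss type.

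## 2. Statement of results

Fix $n\ge1$ and $0<q,t<1$. Put $\tau=t^{n-1}$ and $\rho=(1,t,\dots,t^{n-1})$. For a vector $z$, write $(z)_\infty=\prod_{i=1}^n\prod_{k\ge0}(1-q^kz_i)$.

For $\eta\in\mathbb N^n$, let $\eta^+$ be its decreasing rearrangement, and set
$$\bar\eta_i=q^{\eta_i}t^{-l_i},\qquad l_i=\#\{j<i:\eta_j\ge\eta_i\}+\#\{j>i:\eta_j>\eta_i\}.$$
The *content* of a box $(i,j)$ is $q^{j-1}t^{1-i}$. For a function $f(y)$, let $[f]_\eta$ be the product of its values at the contents of the boxes of $\eta^+$. Put $\gamma_\eta=[y]_\eta$ and $(a)_\eta=[1-ay]_\eta$.

**Operators.** Let $s_i$ exchange $z_i$ and $z_{i+1}$. On $\mathbb C[[z]][(z_1\cdots z_n)^{-1}]$ define
$$T_i=t+\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}(s_i-1),\qquad \omega F(z)=F(qz_n,z_1,\dots,z_{n-1}),$$
$$S=\tau^{-1}T_1\cdots T_{n-1},\qquad Y_1=S\omega,\qquad Y_{i+1}=tT_i^{-1}Y_iT_i^{-1}.$$
We abbreviate
$$X=z_1,\quad Y=Y_1,\quad U=Y^{-1},\quad A=q^{-1}YX,\quad D=(1-q\tau Y)X^{-1},\quad \partial=qDU.$$

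The nonsymmetric Macdonald polynomials satisfy $Y_iE_\eta=\bar\eta_iE_\eta$. We normalize them by $E_\eta(\rho)=1$. Define weights by
$$(-z)_\infty=\sum_\eta w_\eta E_\eta(z),\qquad v_\eta=w_\eta/\gamma_\eta.$$
Lemma 2 determines them as explicit positive products.

Following Knop and Sahi [Kn, Sa], let $\binom\eta\nu$ be the polynomial in $\bar\eta$ of degree at most $|\nu|$ that equals $\delta_{\eta\nu}$ for $|\eta|\le|\nu|$. Define $\binom\eta\nu^{*}$ in the same way using $\bar\eta^{-1}=(\bar\eta_1^{-1},\dots,\bar\eta_n^{-1})$.

Call $a\in\mathbb C$ *admissible* if $(a)_\nu\ne0$ for all $\nu$. For such $a$ and $c\neq0$, define the **Meixner** and **Laguerre** polynomials
$$M_\eta(\xi)=\sum_\nu\binom\eta\nu\binom\xi\nu^{*}\frac{(-1/c)^{|\nu|}}{v_\nu(a)_\nu},\qquad L_\eta(u)=\sum_\nu\binom\eta\nu\frac{\gamma_\nu^2}{(a)_\nu}E_\nu(-u).\tag{1}$$
By triangularity, the $M_\eta$ form a basis of all polynomials in $\bar\xi^{-1}$. For $n=1$ they are the $q$-Meixner polynomials ${}_2\phi_1(q^{-\eta},q^{-\xi};a;q,-q^{\eta+1}/c)$.

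The role of the substitution $z\mapsto z/(1-bz)$ is played by the unique linear map $R_b:\mathbb C[z]\to\mathbb C(z)$ with
$$R_b1=1,\qquad R_bT_i=T_iR_b,\qquad R_b\,z_n\omega=\frac{z_n}{1-bz_n}\,\omega R_b.\tag{2}$$
It is constructed in Lemma 4. Put $R^b_\nu=R_bE_\nu$. For $n=1$ this is $z^\nu/(bz;q)_\nu$. These functions are nonsymmetric analogues of the dual interpolation functions of [O2].

**Theorem 1 (double generating function).** *Let $a$ be admissible, $c\ne0$ and $b\in\mathbb C$. Put*
$$\Pi_\xi(u)=c^{|\xi|}\gamma_\xi w_\xi\,(cu)_\infty R^c_\xi(u).$$
*Then $\sum_\xi M_\eta(\xi)\Pi_\xi(u)=L_\eta(u)$, and*
$$\begin{aligned}\sum_{\eta,\xi}(b)_\eta v_\eta\,M_\eta(\xi)E_\eta(z)\Pi_\xi(u)&=\sum_\eta(b)_\eta v_\eta\,L_\eta(u)E_\eta(z)\\&=\frac{(bz)_\infty}{(z)_\infty}\sum_\nu\frac{(b)_\nu}{(a)_\nu}\gamma_\nu w_\nu\,E_\nu(-u)R^b_\nu(z).\end{aligned}$$
*Each $(bz)_\infty R_\nu^b(z)$ is entire. All the series converge absolutely for $u\in\mathbb C^n$ and $\max|z_i|<1$.*

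We identify a function $f$ on $\mathbb N^n$ with the series $\sum_\xi f(\xi)w_\xi E_\xi$. The operators above then become difference operators, given explicitly by (8) below. Define
$$\mathcal H_1=Y+A+c(1-aY-aA)(D-\tau Y),\qquad \mathcal H_{i+1}=tT_i^{-1}\mathcal H_iT_i^{-1},$$
$$\mathcal X=(1-X)U(U-a-\partial/q),\qquad \mathcal R_1=U-\partial/q+(c/q)\mathcal X,\qquad\mathcal R_{i+1}=t^{-1}T_i\mathcal R_iT_i.$$

**Theorem 2 (difference equations and orthogonality).** *Let $a$ be admissible and $c\neq0$.*

*(a) The operators $\mathcal H_1,\dots,\mathcal H_n$ commute, and $\mathcal H_iM_\eta=\bar\eta_iM_\eta$.*

*(b) Write $\mathcal R_iE_\eta=\sum_\zeta r^i_{\zeta\eta}E_\zeta$. Then $\bar\xi_i^{-1}M_\eta(\xi)=\sum_\zeta r^i_{\zeta\eta}M_\zeta(\xi)$.*

*(c) If $-ac\tau$ is also admissible, then*
$$\sum_{\xi\in\mathbb N^n}w_\xi\frac{c^{|\xi|}(a)_\xi}{(-ac\tau)_\xi}M_\eta(\xi)M_\zeta(\xi)=\delta_{\eta\zeta}\,\frac{(-c\rho)_\infty}{(-ac\rho)_\infty}\,\frac{(-q/c)_\eta}{q^{|\eta|}v_\eta(a)_\eta}.$$

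*(d) The linear functional $\ell_0(E_\nu)=(a)_\nu/\gamma_\nu$ satisfies $\ell_0(L_\eta L_\zeta)=\delta_{\eta\zeta}/(q^{|\eta|}v_\eta(a)_\eta)$.*

The weight in (c) is positive for $0\le a<\tau$ and $c>0$. The Charlier case is $a=0$. For the Krawtchouk case, take $-q^N<c<0$ and $\eta,\zeta\in\Lambda_N:=\{0,\dots,N\}^n$, and let $a\to q^{-N}$. The limiting weight is positive on $\Lambda_N$ and zero elsewhere.

For the Hahn case, let $0<a,b<\tau$ and $g(y)=q(q^{-N}y-1)$. For $\xi\in\Lambda_N$ define a weight and a Bernstein kernel by
$$V_\xi=v_\xi\Big(\frac q{ab}\Big)^{|\xi|}\frac{(a)_\xi(q^{-N})_\xi}{(q^{1-N}\tau/b)_\xi}>0,\qquad \mathsf B_\xi(u)=w_\xi[g]_\xi\frac{(q^{1-N}u)_\infty}{(qu)_\infty}R_\xi^{q^{1-N}}(u).$$
Let $\ell$ be the linear functional $\ell(E_\nu)=(a)_\nu/(ab)_\nu$. It is a $q$-analogue of the Selberg average (see Section 7).

**Theorem 3 (Hahn–Jacobi correspondence).** *There are numbers $j_{\eta\nu}$, independent of $N$, with $j_{\eta\eta}=1$ and otherwise zero unless $\nu^+\subsetneq\eta^+$, such that*
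$$J_\eta=\sum_\nu j_{\eta\nu}E_\nu,\qquad H_\eta(\xi)=\sum_\nu\frac{j_{\eta\nu}}{w_\nu[g]_\nu}\binom\xi\nu^{*}\quad(\eta\in\Lambda_N)$$
*satisfy*
$$\sum_{\xi\in\Lambda_N}H_\eta(\xi)\mathsf B_\xi(u)=J_\eta(u),$$
*and, whenever $\eta^+\ne\zeta^+$,*
$$\sum_{\xi\in\Lambda_N}V_\xi H_\eta(\xi)H_\zeta(\xi)=0,\qquad \ell(J_\eta J_\zeta)=0.$$

Theorem 3 does not assert orthogonality within an $S_n$-orbit. After symmetrization both families are fully orthogonal.

## 3. Operator calculus

Put $\Phi=z_nT_{n-1}^{-1}\cdots T_1^{-1}$ and $\varphi\eta=(\eta_2,\dots,\eta_n,\eta_1+1)$. We use the following standard facts, in the conventions of [BF2, Ma].

- The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$. They commute with multiplication by symmetric series, and $z_{i+1}=t^{-1}T_iz_iT_i$.
- The $Y_i$ commute and $Y_n\Phi=q\Phi Y$. The $E_\eta$ are homogeneous of degree $|\eta|$, form a basis of $\mathbb C[z]$, and have distinct spectral vectors $\bar\eta$.
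- $\Phi E_\eta$ is proportional to $E_{\varphi\eta}$. If $\eta_i=\eta_{i+1}$, then $T_iE_\eta=tE_\eta$. Otherwise $\big(T_i-\frac{t-1}{1-\bar\eta_{i+1}/\bar\eta_i}\big)E_\eta$ is proportional to $E_{s_i\eta}$.
- The monomial coefficients of $E_\eta$ are nonnegative. Indeed, the formula of [HHL] is termwise positive both for $(q,t)$ and for $(q^{-1},t^{-1})$.

The definitions give $\Phi=\tau^{-1}T_{n-1}\cdots T_1X$, $z_n\omega=\tau\Phi Y$ and $S\Phi=\tau^{-1}AU$. Since $(T_iF)(\rho)=tF(\rho)$, evaluation at $\rho$ fixes the constants:
$$\Phi E_\eta=E_{\varphi\eta},\qquad T_iE_\eta=tE_\eta+k_i(\eta)(E_{s_i\eta}-E_\eta),\qquad k_i(\eta)=\frac{\bar\eta_i-t\bar\eta_{i+1}}{\bar\eta_i-\bar\eta_{i+1}}.\tag{3}$$
If $\eta_i\ne\eta_{i+1}$, the ratio $\bar\eta_i/\bar\eta_{i+1}$ is at most $qt$ or at least $1/(qt)$. So $k_i(\eta)$ is then positive, and it is uniformly bounded. Every composition is reached from $0$ by the moves $\varphi$ and $s_i$.

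Let $G_x$ be multiplication by $(-xz)_\infty$, and put $G=G_1$. Let $[f]$ be the diagonal operator $E_\eta\mapsto[f]_\eta E_\eta$, and put $\gamma=[y]$. All these operators commute with the $T_i$. This reduces most of the proofs to calculations with $X$ and $Y$ alone.

**Lemma 1.** *The operator $G_x$ commutes with $X$, $\Phi$ and $AU$, and*
$$\begin{aligned}G_xYG_x^{-1}&=Y+xA,& G_xDG_x^{-1}&=D-x\tau Y,\\ G_x^{-1}UG_x&=U+xXU/q,& G_x^{-1}\partial G_x&=\partial+xU.\end{aligned}\tag{4}$$
*For $P\in\{\Phi,X,A\}$,*
$$[f]\,P=Pf(Y)[f].\tag{5}$$

*Proof.* We have $G_x\omega G_x^{-1}=(1+xz_n)\omega=\omega(1+xX/q)$. Hence $G_xYG_x^{-1}=Y(1+xX/q)$, while $X$ and the $T_i$ are fixed. All the claims about $G_x$ follow by substitution, using $\partial=qX^{-1}U-q^2\tau YX^{-1}U$ for the last one.

The diagram $(\varphi\eta)^+$ is $\eta^+$ with one extra box, of content $\bar\eta_1$. This gives (5) for $\Phi$. Multiplying on the left by the $T_i^{-1}$ and by $Y$ gives it for $X$ and $A$. ∎

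**Lemma 2.** *The weights are positive and are determined by*
$$w_0=1,\qquad w_{\varphi\eta}=\frac{\tau\bar\eta_1}{1-q\tau\bar\eta_1}w_\eta,\qquad k_i(s_i\eta)w_{s_i\eta}=k_i(\eta)w_\eta.\tag{6}$$
*The operators $D$ and $\partial$ preserve $\mathbb C[z]$. For the bilinear form $(E_\eta,E_\zeta)=\delta_{\eta\zeta}/w_\eta$, the adjoints are*
$$T_i^\dagger=T_i,\qquad Y_i^\dagger=Y_i,\qquad X^\dagger=\partial,\qquad A^\dagger=D.\tag{7}$$

*Proof.* Put $\Psi=\partial S$. Then $\Psi\Phi=\tau^{-1}DXU=\tau^{-1}U-q$, so $\Psi=q\Phi^{-1}(\tau^{-1}Y_n^{-1}-1)$. Thus
$$\Psi E_{\varphi\eta}=(\tau^{-1}\bar\eta_1^{-1}-q)E_\eta.$$
If $\xi_n=0$, then $\bar\xi_n=\tau^{-1}$ and $\Psi E_\xi=0$. So $\Psi$, $\partial$ and $D$ preserve polynomials and kill $1$.

By (4), $\Psi G1=\partial G1=G1$. Also $T_iG1=tG1$. Comparing coefficients gives (6). Positivity follows because $\tau\bar\eta_1\le1$.

Relations (6) say that $\Phi^\dagger=\Psi$ and $T_i^\dagger=T_i$. Therefore $X^\dagger=\Psi S^{-1}=\partial$ and $A^\dagger=\partial Y/q=D$. ∎

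On functions on $\mathbb N^n$ we consequently have
$$\begin{aligned}T_if(\xi)&=tf(\xi)+k_i(\xi)(f(s_i\xi)-f(\xi)),& Y_if(\xi)&=\bar\xi_if(\xi),\\ \Phi f(\xi)&=q(\tau^{-1}\bar\xi_n^{-1}-1)f(\varphi^{-1}\xi),&\Psi f(\xi)&=f(\varphi\xi),\end{aligned}\tag{8}$$
with $X=\tau T_1^{-1}\cdots T_{n-1}^{-1}\Phi$ and $\partial=\Psi S^{-1}$.

We will use the following **symmetry criterion**. Let $P\in\{X,A\}$, and suppose that $O_0=O_0^\dagger$ commutes with every $[h]$. Then (5) and its adjoint give
$$O=Pf_+(Y)+O_0+f_-(Y)P^\dagger,\quad hf_+=f_-\quad\Longrightarrow\quad[h]O=O^\dagger[h].\tag{9}$$
By the same relations, $O_0$ may be any linear combination of $AD$, $XU\partial$ and functions of $Y$.

The next expansions are essentially known (compare [BF2, LRW]). We prove them in our normalization.

**Lemma 3.** *We have*
$$\frac{v_\nu E_\nu}{(z)_\infty}=\sum_\eta\binom\eta\nu v_\eta E_\eta,\qquad (-z)_\infty w_\nu E_\nu=\sum_\xi\binom\xi\nu^{*}w_\xi E_\xi.\tag{10}$$
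*Both $\binom\eta\nu$ and $\binom\eta\nu^*$ vanish unless $\nu^+\subseteq\eta^+$. Moreover,*
$$\sum_\nu(-1)^{|\nu|}\gamma_\nu\binom\eta\nu=\delta_{\eta0}.\tag{11}$$

*Proof.* By (4), the series $F=1/(z)_\infty$ is fixed by $U-XU/q$. By (5), $\gamma F$ is fixed by $U-X/q$. Equivalently, it is fixed by $Y+A=GYG^{-1}$. So $G^{-1}\gamma F$ is symmetric and fixed by $Y$. It therefore has the same $Y_i$-eigenvalues as $1$, and equals $1$. This proves $F=\sum v_\eta E_\eta$.

Let $I$ be a polynomial of degree at most $m$. By (4), each $G_{-1}Y_iG_{-1}^{-1}$ raises degree by at most one. Hence
$$(z)_\infty\sum_\eta I(\bar\eta)v_\eta E_\eta=G_{-1}I(Y_1,\dots,Y_n)G_{-1}^{-1}1$$
is a polynomial of degree at most $m$.

If $I(\bar\eta)=0$ for all $|\eta|\le m$, this polynomial is zero. Then $I$ vanishes at all $\bar\eta$, which are Zariski dense, so $I=0$. A dimension count now shows that $\binom\eta\nu$ is well defined for our real $q,t$.

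Take $I(\bar\eta)=\binom\eta\nu$ and $m=|\nu|$. The left side is $v_\nu E_\nu$ plus terms of higher degree, so it equals $v_\nu E_\nu$. The starred case is identical, using $G^{-1}Y_i^{-1}G$.

Multiplication by $z_i$ adds one box to $\nu^+$, which gives the vanishing. Finally, expand the first factor of $(z)_\infty\cdot(z)_\infty^{-1}=1$ and apply (10) to get (11). ∎

The next lemma is a nonsymmetric relative of the five-term relation of Garsia and Mellit [GM].

**Lemma 4.** *The operator $R_b=G_{-b}^{-1}\gamma G_b^{-1}\gamma^{-1}$ is the unique solution of (2). For $f(y)=f_0+f_1y$,*
$$[f]\,\frac{E_\nu}{(-xz)_\infty}=[f]_\nu\,\frac{(xf_1z)_\infty}{(-xf_0z)_\infty}\,R^{xf_1}_\nu(z).\tag{12}$$

*Proof.* Rescaling $\gamma\,(z)_\infty^{-1}=(-z)_\infty$ gives $R_b1=1$. Since $z_n\omega=\tau\gamma\Phi\gamma^{-1}$, this operator commutes with $\gamma G_b^{-1}\gamma^{-1}$. Also $G_{-b}^{-1}\omega G_{-b}=(1-bz_n)^{-1}\omega$. This proves (2). By (3), the operators $T_i$ and $z_n\omega$ generate $\mathbb C[z]$ from $1$. That gives uniqueness, and shows that each $R^b_\nu$ is rational.

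By continuity, it suffices to prove (12) when $[f]$ is invertible. It then says $Q=Q'$, where
$$Q=[f]G_x^{-1}[f]^{-1},\qquad Q'=G_{xf_0}^{-1}\gamma G_{xf_1}^{-1}\gamma^{-1}.$$
Lemma 1 gives $Q^{-1}YQ=Y+xAf(Y)$. It also gives
$$\begin{aligned}Q'^{-1}YQ'&=\gamma G_{xf_1}(Y+xf_0AU)G_{xf_1}^{-1}\gamma^{-1}\\&=\gamma(Y+xf_1A+xf_0AU)\gamma^{-1}=Y+xAf(Y).\end{aligned}$$
Thus $Q'Q^{-1}$ commutes with $Y$ and the $T_i$, hence with all $Y_i$. So it is diagonal. Both $Q$ and $Q'$ are the identity plus degree-raising terms, so $Q=Q'$. ∎

## 4. Proof of Theorem 1

By (12), $\Pi_\xi=[cy]G^{-1}w_\xi E_\xi$. Apply $[cy]G^{-1}$ to the second identity in (10). Apply $[1-by]$ to the first and use (12) with $x=-1$. We obtain
$$\sum_\xi\binom\xi\nu^{*}\Pi_\xi(u)=c^{|\nu|}\gamma_\nu w_\nu E_\nu(u),$$
$$\sum_\eta\binom\eta\nu(b)_\eta v_\eta E_\eta(z)=(b)_\nu v_\nu\frac{(bz)_\infty}{(z)_\infty}R^b_\nu(z).$$
Inserting these in (1) proves all the identities as formal power series.

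It remains to bound the triple sum over $\eta,\xi,\nu$. Evaluation at multiples of $\rho$ shows that $\sum w_\nu r^{|\nu|}$ converges for all $r>0$, and that $\sum v_\nu r^{|\nu|}$ converges for $0<r<1$.

Use the norm $\|\sum f(\eta)v_\eta E_\eta\|=\sup|f|$. By (3) and (6), the operators $T_i^{\pm1}$ and $\Phi$ are bounded, and hence so is each $z_i$. The coefficients of $E_\nu$ are nonnegative with sum at most $\tau^{-|\nu|}$. Thus multiplication by $E_\nu$ has norm at most $C^{|\nu|}$, where $C=C(n,q,t)$.

The series $1/(z)_\infty$ has norm $1$. The series $(-2Cz)_\infty$ has finite norm $C'$, because $\gamma_\xi\le\tau^{-|\xi|}q^{\sum\binom{\xi_i}2}$. So (10) gives
$$\Big|\binom\eta\nu\Big|\le v_\nu C^{|\nu|},\qquad (2C)^{|\xi|}\gamma_\xi\Big|\binom\xi\nu^{*}\Big|\le C'w_\nu(2C^2)^{|\nu|}.$$
Again by (10),
$$\Pi_\xi(u)=\gamma_\xi\sum_\zeta(-1)^{|\zeta|-|\xi|}\binom\zeta\xi w_\zeta E_\zeta(cu).$$
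Hence $\Pi_\xi$ is entire for every $c$, and it is $O(\gamma_\xi v_\xi C^{|\xi|})$ on compact sets. Locally uniformly in the stated domain, we get
$$\sum_\xi\Big|\binom\xi\nu^{*}\Pi_\xi(u)\Big|=O\big(w_\nu(2C^2)^{|\nu|}\big),\qquad\sum_\eta\Big|\binom\eta\nu v_\eta E_\eta(z)\Big|=O\big(v_\nu C^{|\nu|}\big).$$
The factors $(b)_\eta$ and $1/(a)_\nu$ are bounded. The triple sum is therefore dominated by a constant times $\sum_\nu w_\nu(2C^3/|c|)^{|\nu|}$, which is finite. ∎

## 5. Proof of Theorem 2

Put $B=(G_{-1}^{-1})^\dagger\gamma$, acting on polynomials. By (10),
$$BE_\eta=\sum_\nu\binom\eta\nu\gamma_\nu E_\nu.$$
Take adjoints in (4) with $x=-1$, and use $X\gamma=\gamma XU$ and $\partial\gamma=\gamma Y\partial$. This gives
$$BY=(Y-D)B,\qquad UB=B(U-\partial/q),\qquad XB=B(X-1)U.\tag{13}$$
Let $\Delta=[-1/(c(1-ay))]$ and $K=G\Delta B$. Then $K$ commutes with the $T_i$, and $KE_\eta=M_\eta$ by (10).

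**(a)** The adjoint of (5) gives $\Delta(Y-D)=(Y+c(1-aY)D)\Delta$. With (13) and (4), this yields $KY=\mathcal H_1K$, and hence $KY_i=\mathcal H_iK$. So the $\mathcal H_i$ commute on polynomial functions. They commute on all functions, because they have finite range and any function agrees with a polynomial on a given finite set.

**(b)** By (4) and (5), $UG\Delta=G\Delta\big(U-(c/q)X(U-a)\big)$. Now (13) gives $UK=K\mathcal R_1$, and hence $Y_i^{-1}K=K\mathcal R_i$.

**(c)** Write $\langle\cdot,\cdot\rangle$ for the weighted sum, and put $Z(a,c)=\langle1,1\rangle$. The weight decays faster than any exponential. Polynomial functions and the coefficients in (8) grow at most exponentially. So all sums below converge absolutely.

Expanding $\mathcal H_1$ gives
$$\mathcal H_1=A(1+ac\tau Y)+\big(Y-c\tau Y(1-aY)-acAD\big)+c(1-aY)D.\tag{14}$$
By (9), this operator is symmetric for $\langle\cdot,\cdot\rangle$. So are the $T_i$, and hence all the $\mathcal H_i$. Their joint eigenvalues are distinct, so the $M_\eta$ are orthogonal.

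Next we compute the norms. Write $\langle M_\eta,M_\eta\rangle=\sigma_\eta/w_\eta$, and let $\sigma$ be the diagonal operator with entries $\sigma_\eta$. Symmetry of $T_i$, together with (6), shows that $\sigma_\eta$ depends only on $\eta^+$. Symmetry of $U$, together with (b), gives $\sigma\mathcal R_1=\mathcal R_1^\dagger\sigma$.

The parts of $\mathcal R_1$ of degree $+1$ and $-1$ are
$$-(c/q)XU(U-a)\qquad\text{and}\qquad-q^{-1}(1+cU/q)\partial.$$
Compare the degree $+1$ parts of $\sigma\mathcal R_1=\mathcal R_1^\dagger\sigma$, and multiply on the left by $\tau^{-1}T_{n-1}\cdots T_1$ to turn $X$ into $\Phi$. This gives
$$\sigma_{\varphi\eta}=\frac{y(1+qy/c)}{q(1-ay)}\,\sigma_\eta,\qquad y=\bar\eta_1.$$
Therefore $\sigma_\eta=Z(a,c)\,q^{-|\eta|}\gamma_\eta(-q/c)_\eta/(a)_\eta$.

Finally we compute $Z$. Compare $\langle M_\eta,1\rangle=Z\delta_{\eta0}$ with (11). By triangularity,
$$\Big\langle\binom\cdot\nu^{*},1\Big\rangle=Z(a,c)\,c^{|\nu|}(a)_\nu w_\nu.$$
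Take $\nu=(m,\dots,m)$. Multiplication by $z_1\cdots z_n$ multiplies every $Y_i$-eigenvalue by $q$, so $E_\nu E_\xi=E_{\xi+\nu}$. By (10), $\binom{\xi+\nu}{\nu}^{*}w_{\xi+\nu}=w_\nu w_\xi$, and $\binom\cdot\nu^{*}$ vanishes off $\nu+\mathbb N^n$. The last display becomes
$$Z(a,c)=Z(aq^m,c)/(-ac\tau)_\nu.$$
Let $m\to\infty$. Dominated convergence gives $Z(a,c)=(-c\rho)_\infty/(-ac\rho)_\infty$.

**(d)** The map $K_0=\gamma[-1/(1-ay)]B$ sends $E_\eta$ to $L_\eta$ and commutes with the $T_i$. By (5) and (13), $XK_0=K_0\mathcal X$. Criterion (9) applies to $\mathcal X$ with $h=y/(q(1-ay))$.

Hence $X$ and the $T_i$, and so all the $z_i$, are symmetric for the form $\{L_\eta,L_\zeta\}=\delta_{\eta\zeta}[h]_\eta/w_\eta$. Thus $\{F,F'\}=\{FF',1\}$. By (11), $\ell_0(L_\eta)=\delta_{\eta0}$, so $\{\cdot,1\}=\ell_0$. ∎

## 6. Proof of Theorem 3

Put $s=q/(ab)$, $p=\sum z_i$, $\mathcal Y=\sum Y_i$ and $\mathcal U=\sum Y_i^{-1}$. Each nonzero matrix entry of $p$ in the basis $E_\eta$ adds one box to $\eta^+$. Let $p_f$ be obtained by multiplying that entry by $f(y)$, where $y$ is the content of the box. Then $[h]p_f=p_{fh}[h]$. Adding the box changes one element of the multiset $\{\bar\eta_i\}$ from $y$ to $qy$.

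For an operator $O$, put $\operatorname{Tr}O=\sum_{i=1}^nO_i$, where $O_1=O$ and $O_{i+1}=tT_i^{-1}O_iT_i^{-1}$. By (4), $G\mathcal YG^{-1}=\mathcal Y+\operatorname{Tr}A$. Since $G=1+p/(1-q)+\cdots$, the degree one part gives $\operatorname{Tr}A=p_y$. Conjugating by $[f]$, extending linearly in $f$, and taking adjoints, we get
$$\operatorname{Tr}(Af(Y))=p_{yf},\qquad\operatorname{Tr}(f(Y)D)=p_{yf}^\dagger.\tag{15}$$
Both $z_i^\dagger$ and $Y_i^{-1}$ obey the recursion $O_{i+1}=t^{-1}T_iO_iT_i$. So (4) also gives
$$G^{-1}p^\dagger G=p^\dagger+\mathcal U.\tag{16}$$

**The Jacobi polynomials.** Put
$$\mathcal J=\mathcal Y+s\,\mathcal U-(s/q)\,p^\dagger_{1-ay}.$$
This operator is triangular, with diagonal entries $\varepsilon_\eta=\sum_i(\bar\eta_i+s/\bar\eta_i)$. Adding a box increases $\varepsilon_\eta$ by $(1-q)(1/(aby)-y)$. This is positive, since $y\le1/\tau$ and $ab<\tau^2$. So there is a unique eigenfunction $J_\eta$ of the stated form. Its coefficients are continuous in $q,t,a,b$ and do not involve $N$.

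By continuity, we may assume from now on that $q^{1-N}\tau/b$ is admissible, and that $\varepsilon_\eta\ne\varepsilon_\zeta$ whenever $\eta^+\neq\zeta^+$.

**The Hahn polynomials.** Write
$$f(y)=s(1-ay)(1-q^{-N}y)=s+y(c_0-c_1y),$$
so that $c_1=-q^{1-N}/b$. Put
$$\mathcal L=\operatorname{Tr}\big(G(Y+(c_0-c_1Y)D)G^{-1}\big)+sp^\dagger.$$
Expanding as in (14) and using (15) gives
$$\mathcal L=p_{y(1+c_1\tau y)}+O_0+p_f^\dagger,$$
where $O_0$ is self-adjoint and commutes with every $[h]$. So $[h]\mathcal L=\mathcal L^\dagger[h]$ for $h=f/(y(1+c_1\tau y))$. The weight $w_\xi[h]_\xi$ equals $V_\xi$ on $\Lambda_N$ and is zero elsewhere. Thus $\mathcal L$ is symmetric for $V$.

On the other hand, (15) and (16) give $G^{-1}\mathcal LG=\mathcal Y+s\,\mathcal U+p_f^\dagger$. Since $f=-(s/q)(1-ay)g$, the map $\Theta=[g]G^{-1}$ satisfies $\Theta\mathcal L=\mathcal J\Theta$.

The span of $\{E_\nu:\nu\in\Lambda_N\}$ is stable under $\mathcal J$ and $G^{-1}\mathcal LG$, and $[g]$ is invertible on it. By (10), $H_\eta=G[g]^{-1}J_\eta$. Hence
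$$\mathcal LH_\eta=\varepsilon_\eta H_\eta,\qquad\Theta H_\eta=J_\eta.$$
The first equation proves the orthogonality of the $H_\eta$. The second is the Bernstein identity, because by (12) $\Theta(w_\xi E_\xi)$ equals $\mathsf B_\xi$ for $\xi\in\Lambda_N$ and is zero otherwise.

**Orthogonality of the $J_\eta$.** We have $\ell(F)=(F,[m]G1)$ with $m=(1-ay)/(1-aby)$, and
$$\mathcal J^\dagger[m]=[m]\big((\mathcal Y+p_y)+s(\mathcal U-p/q)\big).$$
Here $\mathcal Y+p_y=G\mathcal YG^{-1}$. Also $(U-X/q)G1=G1$, which implies $(Y_i^{-1}-z_i/q)G1=t^{i-1}G1$. Thus $\ell\circ\mathcal J=\varepsilon_0\ell$, and so $\ell(J_\eta)=\delta_{\eta0}$.

Expanding in the $H_\eta$, we see that the $V$-average of any polynomial function $F$ of degree at most $N$ equals $\ell(\Theta F)$. Hence, for $\eta^+\ne\zeta^+$ and all large $N$,
$$\ell\big(\Theta(H_\zeta H_\eta)\big)=0.\tag{17}$$
By (4) and (5), $\Theta\,q^NU=(X+q^N(1-X)U)\Theta$. Therefore $\Theta\,q^NY_i^{-1}=Z_i\Theta$ with $Z_i=z_i+q^NC_i$. Here $C_i$ is independent of $N$ and raises degree by at most one.

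Write $H_\zeta(\xi)=P_N(q^N\bar\xi^{-1})$ with $\deg P_N\le|\zeta|$. Then $P_N(Z)1=J_\zeta$. As $N\to\infty$, the map $P\mapsto P(Z)1$ tends to the identity on polynomials of degree at most $|\zeta|$. So $P_N\to J_\zeta$, and
$$\Theta(H_\zeta H_\eta)=P_N(Z)J_\eta\longrightarrow J_\zeta J_\eta.$$
Now (17) gives $\ell(J_\zeta J_\eta)=0$. ∎

## 7. The symmetric case and the Jack limit

### Symmetrization

The symmetric polynomials in the span of $\{E_\eta:\eta^+=\lambda\}$ are the multiples of the Macdonald polynomial $P_\lambda$ [Ma]. Normalize it by $P_\lambda(\rho)=1$. The Hecke symmetrizer $\mathsf S$ preserves evaluation at $\rho$, so $\mathsf SE_\eta=P_{\eta^+}$.

Put $\mathbf v_\lambda=\sum_{\eta^+=\lambda}v_\eta$, and average over each orbit with weights $v_\eta/\mathbf v_\lambda$. Since $1/(z)_\infty$ is symmetric, the average of $E_\eta$ is $P_\lambda$. Define symmetric binomial coefficients by (10), with $P$ and $\mathbf v$ in place of $E$ and $v$.

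Summing (10) over an orbit gives $\sum_{\nu^+=\mu}\binom\xi\nu^{*}=\binom{\xi^+}\mu^{*}_{\rm sym}$. Applying $\mathsf S$ to (10) shows that the average of $\binom\eta\nu/v_\nu$ over $\eta^+=\lambda$ is $\binom\lambda{\nu^+}_{\rm sym}/\mathbf v_{\nu^+}$. So the averages of $M_\eta$ and $L_\eta$ are given by (1) with partitions throughout.

Applying $\mathsf S$ in the variable $z$ now gives Theorem 1 for partitions. Averaging gives Theorem 2(c), Theorem 2(d) and Theorem 3 for partitions.

### The limit $q\to1$

Put $t=q^\theta$, $a=q^\alpha$ and $c=\kappa/(1-\kappa)$, with $\theta>0$ and $\kappa\ne0,1$. Assume that
$$(\alpha)^\theta_\nu=\prod_{(i,j)\in\nu^+}(\alpha+j-1-\theta(i-1))$$
never vanishes. As $q\to1$, $T_i\to s_i$, and $E_\eta$ tends to the nonsymmetric Jack polynomial $\mathsf E_\eta$ with $\mathsf E_\eta(1,\dots,1)=1$. The other objects converge as follows.

- By (6), $(1-q)^{|\eta|}v_\eta\to\mathsf v_\eta>0$.
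- By (10) with $z$ replaced by $(1-q)z$, both binomial coefficients tend to the same limit $\binom\eta\nu_0$. It satisfies $e^{p}\mathsf v_\nu\mathsf E_\nu=\sum_\eta\binom\eta\nu_0\mathsf v_\eta\mathsf E_\eta$.
- By (13), $B$ tends to translation by $(1,\dots,1)$. So $\mathsf E_\eta(1+z)=\sum_\nu\binom\eta\nu_0\mathsf E_\nu(z)$.
- By (2), $R^b_\nu(z)\to\mathsf E_\nu(z/(1-bz))$ coefficientwise.

Define
$$\mathsf M_\eta(\xi)=\sum_\nu\binom\eta\nu_0\binom\xi\nu_0\frac{(1-1/\kappa)^{|\nu|}}{\mathsf v_\nu(\alpha)^\theta_\nu}=\mathsf M_\xi(\eta),\qquad\mathsf L_\eta(u)=\sum_\nu\binom\eta\nu_0\frac{\mathsf E_\nu(-u)}{(\alpha)^\theta_\nu}.$$
The kernel $\mathcal K(u,z)=\sum_\nu\mathsf v_\nu\mathsf E_\nu(u)\mathsf E_\nu(z)$ is entire, because $|\mathsf E_\nu(z)|\le\max|z_i|^{|\nu|}$. The two binomial formulas give $e^{p(u)}\mathcal K(u,z)=\mathcal K(u,1+z)$.

**Corollary.** *For $\max|z_i|<1$ and all $u$, with terms grouped by degree,*
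$$\begin{aligned}\sum_{\eta,\xi}(\alpha)^\theta_\eta\mathsf v_\eta\mathsf v_\xi\,\mathsf M_\eta(\xi)\mathsf E_\eta(z)\mathsf E_\xi(u)&=e^{p(u)}\sum_\eta(\alpha)^\theta_\eta\mathsf v_\eta\,\mathsf L_\eta\big((\kappa^{-1}-1)u\big)\mathsf E_\eta(z)\\&=\prod_i(1-z_i)^{-\alpha}\;\mathcal K\Big(u,\frac{1-z/\kappa}{1-z}\Big).\end{aligned}$$
*For $0<|\kappa|<1$,*
$$\sum_{\xi\in\mathbb N^n}\mathsf v_\xi(\alpha)^\theta_\xi\kappa^{|\xi|}\,\mathsf M_\eta(\xi)\mathsf M_\zeta(\xi)=\frac{\delta_{\eta\zeta}\,\kappa^{-|\eta|}}{(1-\kappa)^{n\alpha}\,\mathsf v_\eta(\alpha)^\theta_\eta}.$$

*Proof.* In Theorem 1, put $b=a$, replace $u$ by $(1-q)u/c$, and take the limit of each Taylor coefficient. The last expression is holomorphic in the stated domain, which gives convergence.

For orthogonality, multiply Theorem 2(c) by $c^{|\eta|+|\zeta|}$. Both sides are then holomorphic near $c=0$, and the $\xi$-term is $O(c^{|\xi|})$. Taking limits of Taylor coefficients gives the claim as a formal series in $\kappa$.

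This series converges for $|\kappa|<1$. Indeed, the binomial formula and the nonnegativity of the coefficients of $\mathsf E_\xi$ give $\binom\xi\nu_0=O(|\xi|^{|\nu|})$. With $\alpha'=|\alpha|+2n\theta$ we have $|(\alpha)^\theta_\xi|\le(\alpha')^\theta_\xi$. So the first identity, at $u=0$ and with parameter $\alpha'$, gives $\sum\mathsf v_\xi|(\alpha)^\theta_\xi|r^{|\xi|}\le(1-r)^{-n\alpha'}$ for $0<r<1$. ∎

Symmetrizing the corollary gives the main identity and the orthogonality relation of [S], for all $\theta>0$ as in [KS].

The difference equations also survive the limit. By (8), $Y-1$ and $A$ are $O(1-q)$ on functions, and $D$ converges. So the operators $(1-\mathcal H_i)/(1-q)$ converge to $n$ commuting difference operators, with eigenvalues $\eta_i-\theta l_i$ on $\mathsf M_\eta$.

Finally, in Theorem 3 put $b=q^\beta$, with $\alpha,\beta>\theta(n-1)$. After division by $(1-q)^2$, the entries of $p^\dagger_{1-ay}$ converge, and the gaps $\varepsilon_\eta-\varepsilon_\nu$ for $\nu^+\subsetneq\eta^+$ have positive limits. So the $j_{\eta\nu}$ converge and the theorem passes to the limit. By Kadell's integral [Ka], the limiting moments $(\alpha)^\theta_\nu/(\alpha+\beta)^\theta_\nu$ are those of the probability density on $[0,1]^n$ proportional to
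$$\prod_iu_i^{\alpha-1-\theta(n-1)}(1-u_i)^{\beta-1-\theta(n-1)}\prod_{i<j}|u_i-u_j|^{2\theta}.$$
This gives the Hahn–Jacobi correspondence asked for in [S, §4], for every $\theta>0$.

## References

- [BF1] T. H. Baker, P. J. Forrester, *Nonsymmetric Jack polynomials and integral kernels*, Duke Math. J. 95 (1998).
- [BF2] T. H. Baker, P. J. Forrester, *Isomorphisms of type A affine Hecke algebras and multivariable orthogonal polynomials*, arXiv:q-alg/9710036.
- [CO] C. Cuenca, G. Olshanski, *Elements of the q-Askey scheme in the algebra of symmetric functions*, arXiv:1808.06179.
- [DS] J. F. van Diejen, J. V. Stokman, *Multivariable q-Racah polynomials*, Duke Math. J. 91 (1998).
- [GM] A. Garsia, A. Mellit, *Five-term relation and Macdonald polynomials*, arXiv:1604.08655.
- [HHL] J. Haglund, M. Haiman, N. Loehr, *A combinatorial formula for nonsymmetric Macdonald polynomials*, Amer. J. Math. 130 (2008).
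- [Ka] K. W. J. Kadell, *The Selberg–Jack symmetric functions*, Adv. Math. 130 (1997).
- [Kn] F. Knop, *Symmetric and non-symmetric quantum Capelli polynomials*, Comment. Math. Helv. 72 (1997).
- [KS] Y. Kawamoto, G. Shibukawa, *Transforms between multivariate Laguerre and Meixner polynomials and their applications to gateways*, arXiv:2611.13932.
- [LRW] A. Lascoux, E. M. Rains, S. O. Warnaar, *Nonsymmetric interpolation Macdonald polynomials and $\mathfrak{gl}_n$ basic hypergeometric series*, arXiv:0807.1351.
- [Ma] D. Marshall, *Symmetric and non-symmetric Macdonald polynomials*, arXiv:math/9812080.
- [O1] G. Olshanski, *The representation ring of the unitary groups and Markov processes of algebraic origin*, arXiv:1504.01646.
- [O2] G. Olshanski, *Interpolation Macdonald polynomials and Cauchy-type identities*, arXiv:1712.08018.
- [R] E. M. Rains, *$BC_n$-symmetric polynomials*, Transform. Groups 10 (2005).
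- [S] G. Shibukawa, *Multivariate Meixner, Charlier and Krawtchouk polynomials*, arXiv:1404.7491.
- [Sa] S. Sahi, *Interpolation, integrality, and a generalization of Macdonald's polynomials*, Int. Math. Res. Not. (1996).
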